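\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\size}[1]{\left| #1 \right|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\ee}{\textsc{EE}\xspace}
\newcommand{\bis}{\textsc{BIS}\xspace}
\newcommand{\is}{\textsc{IS}\xspace}
\newcommand{\alglow}{\textsc{Clique-Est-Low}\xspace}
\newcommand{\alghigh}{\textsc{Clique-Est-High}\xspace}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
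\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}
\newtheorem{rem}{Remark}

\title{\bf Tight Bounds for Clique Counting using Emptiness Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Beame et al.\ [ITCS'18 \& TALG'20] estimated the number of edges of an unknown graph with {\sc Independent Set} (\is) and {\sc Bipartite Independent Set} (\bis) queries, and asked what can be done for cliques. Bishnu, Ghosh and Mishra studied triangles. They gave a \bis algorithm and a lower bound for the stronger {\sc Edge Emptiness} (\ee) oracle, and their bounds meet when there are at least as many triangles as edges.

In this work, we determine the query complexity of counting $k$-cliques for every fixed $k\ge 3$. For graphs with $n$ vertices, at most $m$ edges and at least $T$ copies of $K_k$, the number of queries needed for a $(1\pm\eps)$-approximation is
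\[
\widetilde{\Theta}\left(\min\left\{m,\ \ \frac1{\eps^2}+\frac{m^{(k+1)/4}}{\eps\sqrt T},\ \ \frac{m^{k/2}}{\eps^2T}\right\}\right),
\]
where only powers of $\log n$ are hidden. The lower bound is for \ee queries and the algorithm uses only \is queries, so the three oracles are equally powerful for this problem. The algorithm also runs in two passes over a stream of edges. For constant $\eps$, this determines the multi-pass space complexity of clique counting and closes a polynomial gap left by Bera and Chakrabarti [STACS'17] for every $k\geq 4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An emptiness query names a set of vertex pairs of an unknown graph $G$ and learns one bit, namely whether the set contains an edge. Unlike the local queries (degree, neighbor and adjacency), it can inspect a large part of the graph at once. Three such oracles have been studied. The first two are due to Beame et al.~\cite{BHRRS20}. The third was considered by Assadi, Chakrabarty and Khanna~\cite{ACK21} under the name {\sc OR} query.

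\begin{defi}[{\sc Independent Set}]
An \is query is a set $X\subseteq V(G)$. The oracle tells whether some edge has both endpoints in $X$.
\end{defi}

\begin{defi}[{\sc Bipartite Independent Set}]
A \bis query is a pair of disjoint sets $X,X'\subseteq V(G)$. The oracle tells whether some edge joins $X$ to $X'$.
\end{defi}

\begin{defi}[{\sc Edge Emptiness}]
An \ee query is a set $P\subseteq\binom{V(G)}2$. The oracle tells whether $P\cap E(G)\neq\emptyset$.
\end{defi}

Both \is and \bis queries are special \ee queries. An \is query $X$ can be answered by $\lceil\log_2 n\rceil$ \bis queries, by splitting $X$ according to each bit of the vertex names. Thus \is is the weakest of the three oracles and \ee is the strongest.

Edge estimation is well understood in these models. It takes polylogarithmically many \bis queries~\cite{BHRRS20}, but polynomially many \is queries~\cite{CLW20}. Cliques can be counted with polylogarithmically many queries if the oracle itself detects cliques~\cite{DLM20}. Our concern is the cost of counting them with an oracle that detects only edges. Table~\ref{tab} lists the relevant results.

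\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
Work & Oracle & Structure & Upper bound & Lower bound\\
\hline\hline
\cite{BHRRS20} & \bis & edge & $\tOh(1)$ & --\\ \hline
\cite{CLW20} & \is & edge & $\tOh\big(\min\{\sqrt m,\frac n{\sqrt m}\}\big)$ & $\tOm\big(\min\{\sqrt m,\frac n{\sqrt m}\}\big)$\\ \hline
\cite{BGM21} & \bis, \ee & triangle & $\tOh\big(\min\{\frac m{\sqrt T},\frac{m^{3/2}}T\}\big)$ & $\tOm\big(\min\{\sqrt T,\frac{m^{3/2}}T\}\big)$\\ \hline
\cite{AKK19,BC17}$^\dag$ & \bis, \ee & $k$-clique & $\tOh\big(\min\{m,\frac{m^{k/2}}T\}\big)$ & $\Omega\big(\min\{\frac m{T^{1/(k-1)}},\frac{m^{k/2}}T\}\big)$\\ \hline\hline
This work & \is, \bis, \ee & $k$-clique & \multicolumn{2}{c||}{$\widetilde\Theta\big(\min\{m,\frac{m^{(k+1)/4}}{\sqrt T},\frac{m^{k/2}}T\}\big)$}\\
\hline\hline
\end{tabular}
\caption{Bounds for constant $\eps$, on graphs with $n$ vertices, $m$ edges and $T$ copies of the structure. $^\dag$These bounds were proved in other models and carry over as explained in Section~\ref{ssec:open}.}
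\label{tab}
\end{table}

\subsection{The open questions of Beame et al.~\cite{BHRRS20} and Bishnu et al.~\cite{BGM21}}\label{ssec:open}

\begin{description}
\item[Q1] How many \bis queries are needed to estimate the number of cliques? Beame et al.\ asked whether polylogarithmically many suffice. Bishnu, Ghosh and Mishra showed that they do not, already for triangles.
\item[Q2] Is the $\tOh(m/\sqrt T)$ upper bound of~\cite{BGM21} for triangles optimal when $T=o(m)$? Its authors expected that it is.
\end{description}

\paragraph{What follows from earlier work.}
If the edges of $G$ are divided between two players, they can answer an \ee query by exchanging two bits. So the set disjointness reductions that Bera and Chakrabarti~\cite{BC17} gave for graph streams also bound the number of \ee queries. For triangles their bound is $\Omega(\min\{m/\sqrt T,m^{3/2}/T\})$. This answers Q2 for constant $\eps$, and we do not claim that case as new. For $k\ge4$ their bound is $\Omega(\min\{m/T^{1/(k-1)},m^{k/2}/T\})$.

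In the other direction, Assadi, Kapralov and Khanna~\cite{AKK19} count $k$-cliques with $\tOh(\min\{m,m^{k/2}/T\})$ local and random edge queries, and approximate versions of these queries can be simulated with \bis~\cite{BGM21}. The same bound is the best that we know of for streams when $k\ge 4$; see~\cite{BC17,FP22}. For every $k\geq 4$, the two sides are polynomially far apart between $T=1$ and $T=m^{(k-1)/2}$. For example, with $k=4$ and $T=m$ they are $m^{2/3}$ and $m$.

\subsection{Our main results and their consequences}

Fix $k\ge3$ and put
\[
F(m,\tau)=\min\left\{m,\ \frac{m^{(k+1)/4}}{\sqrt\tau},\ \frac{m^{k/2}}\tau\right\},
\qquad
\Lambda(m,t,\eps)=\min\left\{m,\ \eps^{-2}+F(m,\eps^2t)\right\},
\]
with $F(m,0)=m$. The three terms of $F$ are the smallest for $\tau\le m^{(k-3)/2}$, for $m^{(k-3)/2}\le\tau\le m^{(k-1)/2}$, and for $\tau\ge m^{(k-1)/2}$, respectively. For $t\le m^{k/2}$, the quantity $\Lambda$ agrees with the expression in the abstract up to a factor $2$. The formal versions of the next two statements are Theorems~\ref{theo:lb} and~\ref{theo:ub}.

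\begin{theo}[{\bf Main lower bound (informal statement)}]
On graphs with $\Theta(m)$ edges and at least $t$ copies of $K_k$, a $(1\pm\eps)$-approximation of the number of copies requires $\Omega(\Lambda(m,t,\eps))$ \ee queries. Distinguishing $K_k$-free graphs from graphs with at least $t$ copies requires $\Omega(F(m,t))$ \ee queries.
\end{theo}

\begin{theo}[{\bf Matching upper bound (informal statement)}]
Given an upper bound $m$ on the number of edges, the number $T$ of $k$-cliques can be $(1\pm\eps)$-approximated with $\tOh(\Lambda(m,T,\eps))$ \is queries. With \bis or \ee queries, $m$ need not be given.
\end{theo}

These theorems answer Q1 for every $k$, with the optimal dependence on each of $m$, $T$ and $\eps$. In the example above the answer is $m^{3/4}$, so neither of the earlier bounds was tight. We point out three further consequences.
\begin{itemize}
\item For triangles, the upper bound of~\cite{BGM21} is attained with the weaker \is oracle, and its unspecified $\mathrm{poly}(1/\eps)$ factor is replaced by the optimal one.
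\item Once $m$ is known up to a constant factor, \is, \bis and \ee are equivalent for clique counting up to logarithmic factors. For edge counting, \is and \bis are exponentially far apart~\cite{CLW20}.
\item Two passes over an arbitrary-order edge stream and $\tOh(F(m,\eps^2T))$ bits of space suffice to count $k$-cliques, and for constant $\eps$ no constant number of passes does better (Theorem~\ref{theo:stream}). For triangles, this improves the two-pass bound $\tOh(m/(\eps^2\sqrt T))$ of McGregor, Vorotnikova and Vu~\cite{MVV16} by a factor $1/\eps$. It also attains $\tOh(m^{3/2}/(\eps^2T))$ with one pass fewer than~\cite{FP22}.
\end{itemize}

\subsection{Notations}

Graphs are simple and undirected. The input graph is $G=(V,E)$, it has $n$ vertices and $T$ copies of $K_k$, and $d(v)$ is the degree of $v$. We identify cliques and edges with their vertex sets. For $S\subseteq V$, we write $T(S)$ for the number of $k$-cliques containing $S$, $\Gamma(S)$ for the set of common neighbors of $S$, and $G[S]$ for the induced subgraph. A \emph{$p$-sample} is a random set that contains each vertex independently with probability $p$. For $x,y\in\{0,1\}^L$, we let $\size{x\wedge y}=\sum_ix_iy_i$.

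A $(1\pm\eps)$-approximation of $T$ is a number within $\eps T$ of $T$. Constants may depend on $k$. The symbols $\tOh$, $\tOm$ and $\widetilde\Theta$ hide powers of $\log n$, but no function of $\eps$.

\subsection{Paper organization}

Section~\ref{sec:overview} outlines both proofs. Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:ub} proves the upper bound and its streaming version. Appendix~\ref{app:missing} contains the proof of one counting observation, and Appendix~\ref{app:prob} the probabilistic tools.

\section{Technical overview}\label{sec:overview}

In this section $N$ stands for $\sqrt m$, up to a constant factor.

\subsection{Overview of the lower bound}

We start from a disjointness gadget for triangles, of the kind used in~\cite{BC17}, and join it to $k-3$ independent sets of size $N$, as is done for local queries in~\cite{ER18}. The join costs $\Oh(m)$ edges and turns every triangle into $N^{k-3}$ cliques. It produces graphs controlled by two strings $x,y$ of length about $F(m,\tau)$, in which every index with $x_i=y_i=1$ contributes at least $\tau$ cliques. Disjointness then gives the bound for detecting cliques.

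To obtain the dependence on $\eps$, we take $\tau=\eps^2t$ and plant about $\eps^{-2}$ such indices at random. As in~\cite{BGM21}, a query that involves many random pairs is almost surely answered positively. We turn this into a simulation that reads $\Oh(1)$ indices per query on average, and conclude with the usual bound for estimating the bias of a coin.

\subsection{Overview of the upper bound}

The goal is an estimator with variance $\Oh(\tau T)$ that costs about $F(m,\tau)$ queries, because $\tau\approx\eps^2T$ then gives the required accuracy. The main case is $\tau=N^{k-3}q^2$ with $1\le q\le N$, where the budget is $m/q$.

\paragraph{Dense graphs.}
Suppose first that $G$ has only $N$ vertices. Following Pagh and Tsourakakis~\cite{PT12}, color the vertices at random with $q$ colors, learn the color classes, and count the monochromatic cliques. The error of this estimator is a sum of orthogonal terms, one for each vertex set $S$. Single vertices contribute nothing, and a larger set contributes at most $q^{\size S-1}T(S)^2$ to the variance. Since $T(S)\le N^{k-\size S}$, all the sets of size at least three together contribute $\Oh(\tau T)$. So for every $k$, the only obstacle is the contribution of the edges.

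The triangle algorithms of~\cite{CJ17,MVV16} treat edges with large $T(e)$ separately, and~\cite{MVV16} recognizes them from the neighborhoods of sampled vertices. We also estimate $T(e)$ from sampled neighborhoods, but we use the estimates to \emph{subtract} the edge terms from the error. This is the difference estimator of survey sampling~\cite{CSW76}. What remains is the variance of the estimates of $T(e)$, which turns out to be just small enough. This is the source of the optimal dependence on $\eps$.

\paragraph{General graphs.}
In a graph with $N^2$ edges, the bound $T(S)\le N^{k-\size S}$ can fail only for $\size S=k-1$, and only if every vertex of $S$ has degree above $N$. But there are only $\Oh(N/x)$ vertices of degree about $Nx$ or more, and we can afford to color them $x$ times. This recovers exactly the factor that was lost. Finally, the case $\tau>N^{k-1}$ reduces to the case $q=N$ by passing to a random induced subgraph.

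\section{Lower bound for estimating cliques using \ee queries}\label{sec:lb}

\begin{theo}[{\bf Main lower bound result}]\label{theo:lb}
For every $k\ge3$ there is $c>0$ such that the following holds whenever $m\le\binom n2$ and $1\le t\le c\,m^{k/2}$. Consider randomized algorithms with \ee access to an $n$-vertex graph that has between $cm$ and $m$ edges, and with success probability at least $2/3$.
\begin{enumerate}
\item[(a)] Deciding whether $T=0$ or $T\ge t$ requires $\Omega(F(m,t))$ queries.
\item[(b)] For $0<\eps\le1/2$, finding a $(1\pm\eps)$-approximation of $T$ under the promise $T\ge t$ requires $\Omega(\Lambda(m,t,\eps))$ queries.
\end{enumerate}
\end{theo}

Throughout this section $N=\lfloor\sqrt m/(k+2)\rfloor$. We take $c$ so small that $N\ge70$, $t\le N^k/66$ and $N^2\geq cm$. Note that $F(N^2,\tau)=\Theta(F(m,\tau))$. The hard instances have the following form.

\begin{defi}[{\bf $(L,w)$-family}]
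An \emph{$(L,w)$-family} consists of graphs $G_{x,y}$, for $x,y\in\{0,1\}^L$, on the same $n$ vertices and with between $N^2$ and $m$ edges, such that
\begin{itemize}
\item $G_{x,y}$ has exactly $w\size{x\wedge y}$ copies of $K_k$;
\item every vertex pair is a fixed edge, a fixed non-edge, or is \emph{controlled} by one index $i$, which means that its edge indicator is one of $x_i$, $y_i$ and $x_iy_i$.
\end{itemize}
The family is \emph{split} if no indicator is of the form $x_iy_i$.
\end{defi}

Theorem~\ref{theo:lb} follows from the next three lemmas.

\begin{lem}[{\bf Two hard families}]\label{lem:families}
\begin{enumerate}
\item[(i)] For $0<\tau\le N^k$ there is a split $(L,w)$-family with $w\ge\tau$ and $L\ge F(N^2,\tau)/8$.
\item[(ii)] For every integer $1\le g\le N$ there is a $(g^2,w)$-family with $w\ge N^k/(4g^2)$.
\end{enumerate}
\end{lem}

\begin{lem}[{\bf Lower bound for detection}]\label{lem:detect}
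Deciding whether a member of a split $(L,w)$-family contains a $k$-clique requires $\Omega(L)$ \ee queries.
\end{lem}

\begin{lem}[{\bf Lower bound for estimation}]\label{lem:estimate}
Let $u$ be an integer with $2\le u\le1/\eps$. Consider an $(L,w)$-family with $L\ge1200u^2$ and $75u^2w\ge t$. Suppose that the family is split or that $L\le1300u^2$. Then finding a $(1\pm\eps)$-approximation of $T$ on the members with $T\ge t$ requires $\Omega(L)$ \ee queries.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:lb}]
Part (a) is Lemma~\ref{lem:detect} applied to the family of Lemma~\ref{lem:families}(i) with $\tau=t$.

For (b), since $\Lambda(m,t,\eps)\le\min\{m,\eps^{-2}\}+F(m,\eps^2t)$, it suffices to prove each summand as a lower bound. First let $u=\min\{\lfloor1/\eps\rfloor,\lfloor N/35\rfloor\}$ and take the family of Lemma~\ref{lem:families}(ii) with $g=35u$. It has $L=1225u^2$ and $75u^2w\ge N^k/66\ge t$. Lemma~\ref{lem:estimate} gives the bound $\Omega(u^2)=\Omega(\min\{m,\eps^{-2}\})$.

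Next let $u=\lfloor1/\eps\rfloor\ge1/(2\eps)$ and take the family of Lemma~\ref{lem:families}(i) with $\tau=\eps^2t$. Then $75u^2w\ge t$. If $L\ge1200u^2$, Lemma~\ref{lem:estimate} gives the bound $\Omega(F(m,\eps^2t))$. Otherwise $F(m,\eps^2t)=\Oh(\min\{m,\eps^{-2}\})$, and the first bound already covers it.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:families}}

Both families use $k$ disjoint independent sets $A,B,C,D_1,\dots,D_{k-3}$ of size $N$. Each $D_h$ is completely joined to the other $k-1$ sets. We add a vertex-disjoint copy of $K_{N,N}$ and leave the remaining vertices isolated. At most $(k+2)N\le\sqrt m\le n$ vertices are used, so the number of edges lies between $N^2$ and $m$. A $k$-clique has one vertex in each of the $k$ sets. Hence $T$ is $N^{k-3}$ times the number of triangles in $A\cup B\cup C$. Inside $A\cup B\cup C$, the pairs not mentioned below are non-edges.

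\paragraph{The family (i).}
Let
\[
(a,b)=\begin{cases}
(1,\ 1)&\text{if }\tau\le N^{k-3},\\
\big(\big\lceil\sqrt{\tau/N^{k-3}}\,\big\rceil,\ 1\big)&\text{if }N^{k-3}<\tau\le N^{k-1},\\
\big(N,\ \lceil\tau/N^{k-1}\rceil\big)&\text{if }N^{k-1}<\tau\le N^k.
\end{cases}
\]
Both numbers are at most $N$. Choose disjoint groups $A_i\subseteq A$ and $B_i\subseteq B$ of size $a$ for $i\le\lfloor N/a\rfloor$, and disjoint groups $C_j\subseteq C$ of size $b$ for $j\le\lfloor N/b\rfloor$. The indices of the family are the pairs $(i,j)$. Join $A_i$ completely to $B_i$. Join $C_j$ completely to $A_i$ if $x_{ij}=1$, and completely to $B_i$ if $y_{ij}=1$.

The triangles are the triples in $A_i\times B_i\times C_j$ with $x_{ij}=y_{ij}=1$. Thus $w=a^2bN^{k-3}\ge\tau$. Also $L\ge N^2/(4ab)$, which in the three cases is at least $N^2/4$, $N^{(k+1)/2}/(8\sqrt\tau)$ and $N^k/(8\tau)$.

\paragraph{The family (ii).}
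Join $C$ completely to $A\cup B$. Choose disjoint groups $A_1,\dots,A_g\subseteq A$ and $B_1,\dots,B_g\subseteq B$ of size $\lfloor N/g\rfloor$, and join $A_i$ completely to $B_j$ if $x_{ij}y_{ij}=1$. Then $w=\lfloor N/g\rfloor^2N^{k-2}\ge N^k/(4g^2)$. \qed

\subsection{Proof of Lemma~\ref{lem:detect}}

Deciding whether $\size{x\wedge y}=0$ with probability $2/3$, when Alice holds $x\in\{0,1\}^L$ and Bob holds $y\in\{0,1\}^L$, requires $\Omega(L)$ bits of communication, even with shared randomness~\cite{KS92,Raz92}. In a split family, give Alice the fixed edges and the edges present because of $x$, and give Bob the others. To answer an \ee query $P$, each player announces whether $P$ contains one of their edges. So an algorithm with $Q$ queries yields a protocol with $2Q$ bits. \qed

\begin{rem}
The players can also answer a degree, neighbor, adjacency or random edge query with $\Oh(\log n)$ bits, by listing Alice's edges before Bob's. Allowing these queries therefore weakens Theorem~\ref{theo:lb}(a) by at most a factor $\Oh(\log n)$.
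\end{rem}

\subsection{Proof of Lemma~\ref{lem:estimate}}

\paragraph{The hard distributions.}
Let $\lambda_0=100u^2$, $\lambda_1=(1+10/u)\lambda_0$ and $\mu_b=\lambda_b/L$. Then $\mu_0<\mu_1\le1/2$. Under $\cD_b$, the pairs $(x_i,y_i)$ are independent. Each is $(1,1)$ with probability $\mu_b$, and is otherwise $(1,0)$ or $(0,1)$ with equal probability. Every controlled vertex pair is an edge with probability at least $1/13$: in a split family the probability is at least $1/2$, and otherwise it is at least $\mu_0\ge1/13$.

By Chebyshev's inequality, with probability at least $24/25$ under $\cD_b$, the number $\size{x\wedge y}$ is within $\lambda_b/(2u)$ of $\lambda_b$. In that case $T\ge75u^2w\ge t$, so the promise holds. For $u\ge2$ we have
\[
\Big(1+\frac1u\Big)\Big(1+\frac1{2u}\Big)\lambda_0<\Big(1-\frac1u\Big)\Big(1-\frac1{2u}\Big)\lambda_1 .
\]
Hence, comparing the output of a correct algorithm with a threshold distinguishes $\cD_0$ from $\cD_1$ with advantage at least $2\cdot\frac{24}{25}\cdot\frac23-1>\frac14$. Let $Q$ be the number of queries of the algorithm.

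\paragraph{Replacing queries by probes.}
A \emph{probe} of index $i$ reveals $(x_i,y_i)$. We answer a query $P$ as follows. If $P$ contains a fixed edge, or an edge revealed by an earlier probe, we answer yes. Otherwise we probe, one at a time, the unprobed indices that control a pair of $P$, until an edge in $P$ appears or no such index is left. This gives the correct answer.

Conditioned on the past, each probe finds an edge in the current query with probability at least $1/13$, and this happens at most once per query. So the expected number of probes is at most $13Q$ under either distribution. Stop the simulation after $260Q$ probes. By Markov's inequality this changes each acceptance probability by at most $1/20$, and the advantage remains above $3/20$.

The probes return independent copies of $(x_1,y_1)$. The Kullback--Leibler divergence between the two laws of one copy is that of two Bernoulli variables, which is at most
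\[
\frac{(\mu_1-\mu_0)^2}{\mu_0(1-\mu_0)}\le\frac{200\mu_0}{u^2}=\frac{2\cdot10^4}L .
\]
By Lemma~\ref{lem:pinsker}, the advantage is $\Oh(\sqrt{Q/L})$. Therefore $Q=\Omega(L)$. \qed

\section{Upper bound for estimating cliques using \is queries}\label{sec:ub}

\begin{theo}[{\bf Upper bound matching Theorem~\ref{theo:lb}}]\label{theo:ub}
Fix $k\ge3$. There is an algorithm that has \is access to $G$, is given $\eps\in(0,1/2]$ and a number $m\in[1,n^2]$ with $\size E\le m$, and outputs a $(1\pm\eps)$-approximation of $T$ with probability at least $1-1/n^2$. It makes $\tOh(\Lambda(m,T,\eps))$ queries in expectation. With \bis or \ee access, the same holds for $m=\max\{\size E,1\}$ without $m$ being given.
\end{theo}

The theorem rests on two estimators. Each takes a parameter $\tau$ that sets its accuracy. In both lemmas, $N=\Oh(n)$ is a power of two and $G$ has at most $N^2$ edges.

\begin{lem}[{\bf Upper bound when $\tau$ is \emph{small}}]\label{lem:low}
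Let $q$ be a power of two with $1\le q\le N$, and let $\tau=N^{k-3}q^2$. With probability at least $9/10$, algorithm $\alglow(G,N,q)$ makes $\tOh(N^2/q+T/\tau)$ \is queries and outputs a number within $\Oh(\sqrt{\tau T})$ of $T$.
\end{lem}

\begin{lem}[{\bf Upper bound when $\tau$ is \emph{large}}]\label{lem:high}
Let $\tau$ be a power of two with $N^{k-1}\le\tau\le N^k$. With probability at least $4/5$, algorithm $\alghigh(G,N,\tau)$ makes $\tOh(N^k/\tau)$ \is queries and outputs a number within $\Oh(\sqrt{\tau(T+\tau)})$ of $T$.
\end{lem}

We collect some tools in Section~\ref{ssec:prelim}, prove the two lemmas in Sections~\ref{ssec:low} and~\ref{ssec:high}, and combine them in Section~\ref{ssec:final}.

\subsection{Some preliminaries about \is queries and cliques}\label{ssec:prelim}

The two estimators use the oracle only through the following result, applied to induced subgraphs.

\begin{pro}[{\bf Learning a graph using \is}~\cite{AC08}]\label{pro:learn}
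A deterministic algorithm, given $X\subseteq V$, finds all the edges of $G[X]$ with $\Oh\big((1+\size{E(G[X])})\log n\big)$ \is queries.
\end{pro}

\begin{pro}[{\bf Edge estimation using \bis}~\cite{BHRRS20}]\label{pro:edges}
A $(1\pm1/2)$-approximation of $\size E$ can be found, with probability at least $2/3$, using $\mathrm{poly}(\log n)$ \bis queries.
\end{pro}

\begin{obs}[{\bf Exposing a sample}]\label{obs:expose}
Let $\size E\le N^2$ and let $U$ be a $(1/N)$-sample. All the edges with an endpoint in $U$ can be found with $\Oh(N\log n)$ \is queries in expectation. We call this \emph{exposing} $U$.
\end{obs}

\begin{proof}
Put each vertex into one of $N$ parts $V_1,\dots,V_N$ independently and uniformly, and learn $G[U\cup V_i]$ for every $i$. Every edge that touches $U$ lies in one of these graphs. Each $U\cup V_i$ is a $p$-sample with $p\le2/N$, so it spans at most $4$ edges in expectation.
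\end{proof}

The next bounds are standard. A proof is included in Appendix~\ref{app:missing}.

\begin{obs}[{\bf Cliques through a given set}]\label{obs:count}
Let $\size E\le N^2$.
\begin{enumerate}
\item[(i)] For $j\ge2$, the graph $G$ has at most $N^j$ cliques of size $j$. Hence $T(S)\le N^{k-\size S}$ whenever $\size S\le k$ and $\size S\ne k-1$.
\item[(ii)] $\sum_{\size S=k-1}T(S)^2\le2kN^{k+1}$.
\end{enumerate}
\end{obs}

\subsection{Algorithm \alglow and proof of Lemma~\ref{lem:low}}\label{ssec:low}

The algorithm has four steps, each with fresh randomness. We describe each step together with its analysis, and bound the error and the number of queries at the end.

\paragraph{Step 1: Assigning levels.}
If $U$ is an exposed $(1/N)$-sample, then for every $v$ we know $N\size{\Gamma(\{v\})\cap U}$. This variable has mean $d(v)$ and variance at most $Nd(v)$. The average of $16$ independent copies is within $\frac12\max\{d(v),N\}$ of $d(v)$ with probability at least $3/4$. Let $\widehat d(v)$ be the median of $\Oh(\log n)$ independent averages of this kind, with the same samples used for all $v$. By Lemma~\ref{lem:median} and a union bound, with probability at least $99/100$,
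\begin{equation}\label{eq:deg}
\big|\widehat d(v)-d(v)\big|\le\tfrac12\max\{d(v),N\}\qquad\text{for all }v\in V.
\end{equation}
From now on we fix an outcome of Step 1 that satisfies~\eqref{eq:deg}.

The \emph{level} $\ell(v)$ is the least $x\in\{1,2,4,\dots\}$ with $\widehat d(v)\le2Nx$. Let $H_x=\{v:\ell(v)\ge x\}$, so that $H_1=V$. If $\ell(v)\ge2$, then $\widehat d(v)>N\ell(v)\geq 2N$, and~\eqref{eq:deg} gives $d(v)\ge N\ell(v)/2$. Using~\eqref{eq:deg} once more, and the fact that the degrees sum to at most $2N^2$, we get
\begin{equation}\label{eq:levels}
d(v)\le4N\ell(v)\ \text{ for all }v,\qquad\qquad\size{H_x}\le4N/x\ \text{ for }x\ge2.
\end{equation}
In particular every level is at most $4N$. Below, $x$ ranges over the $\Oh(\log n)$ powers of two in $[1,4N]$.

The level of a $k$-clique is the second smallest of the levels of its vertices, counted with multiplicity. Let $\cK_x$ be the set of $k$-cliques of level $x$, and let $T_x(S)$ be the number of them that contain $S$. A clique in $\cK_x$ has at most one vertex outside $H_x$. Define
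\[
\omega_x(S)=\begin{cases}x&\text{if }S\subseteq H_x,\\1&\text{otherwise.}\end{cases}
\]

\begin{cl}[{\bf Cliques of one level are spread out}]\label{cl:spread}
For $1\le\size S\le k$, we have $T_x(S)\le4\,\omega_x(S)N^{k-\size S}$.
\end{cl}

\begin{proof}
By Observation~\ref{obs:count}(i), we may assume that $\size S=k-1$ and $T_x(S)>0$. A clique in $\cK_x$ has two vertices of level at most $x$, so $S$ contains such a vertex $v$. Then $T_x(S)\le d(v)\le4Nx$, which settles the case $S\subseteq H_x$. If $S\not\subseteq H_x$, then $x\ge2$ and the remaining vertex of the clique lies in $H_x$. So $T_x(S)\le\size{H_x}\le4N$.
\end{proof}

\paragraph{Step 2: Estimating the number of cliques on each edge.}
Draw and expose $r=N/q$ independent $(1/N)$-samples $U_1,\dots,U_r$. For $e\in E$ define
\[
\hT_x(e)=\frac\tau q\cdot\size{\{(i,K):\ K\in\cK_x,\ e\subseteq K,\ K\setminus e\subseteq U_i\}} .
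\]
Every edge of such a clique $K$, other than $e$, touches $U_i$. So for any edge $e$ that we come across later, $\hT_x(e)$ can be computed without further queries.

\begin{cl}[{\bf Accuracy of the edge estimates}]\label{cl:edge}
$\E[\hT_x(e)]=T_x(e)$ and $\Var[\hT_x(e)]\le2^k\,\omega_x(e)\,\frac\tau q\,T_x(e)$.
\end{cl}

\begin{proof}
Since $\tau/q=N^{k-2}/r$, the variable $\hT_x(e)$ is the average of $r$ independent copies of the estimator of Lemma~\ref{lem:sample}, for $p=1/N$ and the family $\{K\setminus e:e\subseteq K\in\cK_x\}$. So it is unbiased. Let $S$ range over the nonempty subsets of $V\setminus e$ of size at most $k-2$. By Claim~\ref{cl:spread} and $\omega_x(e\cup S)\le\omega_x(e)$,
\[
\Var[\hT_x(e)]\le\frac qN\sum_SN^{\size S}\,T_x(e\cup S)^2\le4\,\omega_x(e)\,qN^{k-3}\sum_ST_x(e\cup S).
\]
The last sum is at most $2^{k-2}T_x(e)$, and $qN^{k-3}=\tau/q$.
\end{proof}

\paragraph{Step 3: Distributing the vertices into bins.}
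Do the following independently for each $x$. Arrange $qx$ \emph{bins} in $x$ rows of $q$ bins each. A vertex of $H_x$ enters one uniformly random bin in \emph{every} row. A vertex outside $H_x$ enters a single bin, chosen uniformly among all $qx$. All these choices are independent. Learn $G[\beta]$ for every bin $\beta$ that contains a vertex of $H_x$.

For a vertex $v$, a bin $\beta$ and a set $S\subseteq V$, define
\[
\varphi_v(\beta)=\begin{cases}q\cdot\mathbf 1[v\in\beta]&\text{if }v\in H_x,\\ qx\cdot\mathbf 1[v\in\beta]&\text{otherwise,}\end{cases}
\qquad\qquad
\Phi^x_S=\frac1{qx}\sum_\beta\prod_{v\in S}\varphi_v(\beta).
\]
The algorithm computes
\[
A_x=\sum_{K\in\cK_x}\Phi^x_K\qquad\text{and}\qquad B_x=\sum_{e\in E}\hT_x(e)\,\Phi^x_e .
\]
This is possible because a clique or an edge with a nonzero term meets $H_x$ and lies inside a bin, so it has been found.

To analyze these sums we use Hoeffding's decomposition~\cite{Hoe48}. Let
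\[
\Psi^x_S=\frac1{qx}\sum_\beta\prod_{v\in S}\big(\varphi_v(\beta)-1\big),\qquad\text{so that}\qquad\Phi^x_S=\sum_{S'\subseteq S}\Psi^x_{S'} .
\]

\begin{cl}[{\bf Orthogonal decomposition}]\label{cl:orth}
\begin{enumerate}
\item[(i)] $\Psi^x_\emptyset=1$, and $\Psi^x_{\{v\}}=0$ for every $v$.
\item[(ii)] The variables $\Psi^x_S$, over all $x$ and all $S\ne\emptyset$, have mean zero and are pairwise uncorrelated.
\item[(iii)] If $S\ne\emptyset$ has at most one vertex outside $H_x$, then $\E[(\Psi^x_S)^2]\le q^{\size S-1}/\omega_x(S)$.
\end{enumerate}
\end{cl}

\begin{proof}
(i) For both kinds of vertices, $\sum_\beta\varphi_v(\beta)=qx$ always holds.

(ii) The functions $\varphi_v$ are independent for different $v$, and $\E[\varphi_v(\beta)]=1$. This gives the mean. If $S\ne S'$, then a vertex of the symmetric difference contributes an independent factor of mean zero to every term of $\Psi^x_S\Psi^x_{S'}$. Variables with different $x$ are independent.

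(iii) Let $s=\size S$. By (ii), $\E[(\Psi^x_S)^2]\le\Var[\Phi^x_S]$. Let $Z$ be $q^{s-1}$ times a Bernoulli variable of mean $q^{1-s}$, so that $\Var[Z]\le q^{s-1}$. If $S\subseteq H_x$, then $\Phi^x_S$ is the average of $x$ independent copies of $Z$, one for each row. If $S$ has one vertex $v$ outside $H_x$, then $\Phi^x_S$ is $q^{s-1}$ times the indicator that the bin of $v$ contains $S$, and so it is distributed as $Z$.
\end{proof}

\paragraph{Step 4: Summing the edge estimates.}
We also need $D=\sum_x\sum_{e\in E}\hT_x(e)$, which involves edges that we have not seen. Call $(i,R,e)$ a \emph{witness} if $R\subseteq U_i$ is a $(k-2)$-clique and $e$ is an edge of $G[\Gamma(R)]$. Then $D$ is $\tau/q$ times the number of witnesses, and $\E[D]=\binom k2T$ by Claim~\ref{cl:edge}.

All the pairs $(i,R)$ and the sets $\Gamma(R)$ are known from Step 2. For each such pair, independently, color $\Gamma(R)$ uniformly at random with $q$ colors, and learn the subgraph induced by each nonempty color class. Let $\widehat D$ be $\tau$ times the number of witnesses whose edge is monochromatic in the coloring made for $(i,R)$. Each witness is counted with probability $1/q$. These events are pairwise independent, even for two edges that share a vertex. So, given $U_1,\dots,U_r$, the variable $\widehat D$ has mean $D$ and variance at most $\tau D$. Hence
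\begin{equation}\label{eq:D}
\E[\widehat D]=\tbinom k2T\qquad\text{and}\qquad\E\big[(\widehat D-D)^2\big]\le\tbinom k2\tau T .
\end{equation}
The output of the algorithm is
\[
Y=\sum_x(A_x-B_x)+\widehat D .
\]

\paragraph{Error analysis.}
Let $Y_0=\sum_x(A_x-B_x)+D$. By Claim~\ref{cl:orth}(i),
\[
A_x=\size{\cK_x}+\sum_{e\in E}T_x(e)\Psi^x_e+\sum_{\size S\ge3}T_x(S)\Psi^x_S,
\qquad
B_x=\sum_{e\in E}\hT_x(e)+\sum_{e\in E}\hT_x(e)\Psi^x_e .
\]
Since $\sum_x\size{\cK_x}=T$, we obtain
\[
Y_0-T=\sum_x\Big(\sum_{e\in E}\big(T_x(e)-\hT_x(e)\big)\Psi^x_e+\sum_{\size S\ge3}T_x(S)\Psi^x_S\Big).
\]
The coefficients depend only on Step 2, so they are independent of the variables $\Psi^x_S$. A set with a nonzero coefficient lies in a clique of $\cK_x$, so it has at most one vertex outside $H_x$. Claim~\ref{cl:orth}(ii) and (iii) therefore give
\[
\E\big[(Y_0-T)^2\big]\le\sum_x\Big(\sum_{e\in E}\frac{q\,\Var[\hT_x(e)]}{\omega_x(e)}+\sum_{\size S\ge3}\frac{q^{\size S-1}\,T_x(S)^2}{\omega_x(S)}\Big).
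\]
By Claim~\ref{cl:edge}, the term of an edge $e$ is at most $2^k\tau T_x(e)$. By Claim~\ref{cl:spread}, the term of a set $S$ of size $s\ge3$ is at most
\[
4q^{s-1}N^{k-s}\,T_x(S)=4\tau\,(q/N)^{s-3}\,T_x(S)\le4\tau\,T_x(S).
\]
Each clique has $2^k$ subsets, so $\E[(Y_0-T)^2]\le4^k\tau T$. Together with~\eqref{eq:D}, this shows that $\E[(Y-T)^2]=\Oh(\tau T)$.

\paragraph{Query complexity analysis.}
By Observation~\ref{obs:expose}, Steps 1 and 2 take $\tOh(N)$ and $\tOh(N^2/q)$ queries in expectation. By Proposition~\ref{pro:learn}, for Steps 3 and 4 it suffices to count the subgraphs that are learned and their edges.

Consider Step 3 for one $x$. The number of bins learned is at most $q\le N$ if $x=1$, and at most $x\size{H_x}\le4N$ if $x\ge2$. An edge inside $H_x$ lies in $x/q$ bins in expectation, and any other edge in at most $1/q$. For $x\ge2$ there are at most $8N^2/x^2$ edges inside $H_x$, by~\eqref{eq:levels}. So for every $x$, the bins span at most $5N^2/q$ edges in expectation.

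In Step 4, a pair $(i,R)$ has at most $\min\{q,\size{\Gamma(R)}\}$ nonempty color classes. If $k=3$, the expected total is at most $r\sum_vd(v)/N\le2N^2/q$. If $k\ge4$, then by Observation~\ref{obs:count}(i) each $U_i$ contains at most one $(k-2)$-clique in expectation, and the expected total is at most $rq=N$. The number of edges found is $\widehat D/\tau$, whose mean is $\binom k2T/\tau$.

The expected number of queries is thus $\tOh(N^2/q+T/\tau)$. Apply Markov's inequality, with failure probability $1/50$ each time, to the cost of Step 1 and, given~\eqref{eq:deg}, to the remaining cost and to $(Y-T)^2$. Including the failure of~\eqref{eq:deg}, the total failure probability is below $1/10$. This proves Lemma~\ref{lem:low}. \qed

\subsection{Algorithm \alghigh and proof of Lemma~\ref{lem:high}}\label{ssec:high}

Let $p=N^{k-1}/\tau\le1$ and $M=pN=N^k/\tau\ge1$. The algorithm draws a $p$-sample $W$, runs $\alglow(G[W],8M,8M)$, and multiplies the result by $p^{-k}$.

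Let $T'$ be the number of $k$-cliques of $G[W]$, and let $\widetilde T=p^{-k}T'$. By Lemma~\ref{lem:sample}, $\E[\widetilde T]=T$ and
\[
\Var[\widetilde T]\le\sum_{s=1}^kp^{-s}\sum_{\size S=s}T(S)^2 .
\]
For $s\ne k-1$, Observation~\ref{obs:count}(i) bounds the $s$-th summand by $\binom ksN^kT/M^s\le\binom ks\tau T$. For $s=k-1$, Observation~\ref{obs:count}(ii) bounds it by $2kN^{2k}/M^{k-1}\le2k\tau^2$, where we use $k\ge3$. So, with probability at least $63/64$,
\[
\big|\widetilde T-T\big|=\Oh\big(\sqrt{\tau(T+\tau)}\big),\qquad\text{and in particular}\qquad\widetilde T=\Oh(T+\tau).
\]
Also, with probability at least $63/64$, the graph $G[W]$ has at most $64p^2N^2=(8M)^2$ edges.

When both events hold, Lemma~\ref{lem:low} applies to $G[W]$ with accuracy parameter $\tau'=(8M)^{k-1}$. Since $T'\le(8M)^k$, with probability at least $9/10$ the call makes $\tOh(M+T'/\tau')=\tOh(M)$ queries, and its rescaled result differs from $\widetilde T$ by
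\[
\Oh\big(p^{-k}\sqrt{\tau'T'}\big)=\Oh\Big(\sqrt{N^{k-1}\widetilde T/p}\Big)=\Oh\Big(\sqrt{\tau\widetilde T}\Big)=\Oh\big(\sqrt{\tau(T+\tau)}\big).
\]
The total failure probability is below $1/5$. \qed

\subsection{The final algorithm and proof of Theorem~\ref{theo:ub}}\label{ssec:final}

If $\eps^{-2}\ge m$, we learn all of $G$ by Proposition~\ref{pro:learn}. So assume that $\eps^{-2}<m$, and let $N$ be the least power of two with $N^2\ge m$.

Call $\tau$ \emph{admissible} if Lemma~\ref{lem:low} or Lemma~\ref{lem:high} applies to it. Every number in $[N^{k-3},N^k]$ can be rounded down to an admissible one at the loss of a factor at most $4$. The two lemmas give a constant $C\ge1$ such that, for every admissible $\tau$, with probability at least $4/5$ we get
\begin{equation}\label{eq:both}
\text{error at most }C\sqrt{\tau(T+\tau)}\quad\text{using}\quad\tOh\big(F(m,\tau)+T/\tau\big)\text{ queries.}
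\end{equation}

We find the scale of $T$ by the usual geometric search (see, e.g.,~\cite{ERS18}). For $t=N^k,N^k/2,N^k/4,\dots$, do the following.
\begin{enumerate}
\item If $\eps^2t/(9C^2)<N^{k-3}$, learn all of $G$ and output $T$.
\item Otherwise, round $\eps^2t/(9C^2)$ down to an admissible $\tau$. Run the estimator for $\tau$ independently $\Oh(\log n)$ times. Abort a run, with result $0$, if it exceeds the number of queries that~\eqref{eq:both} allows for $T=8t$. That number is $\tOh(F(m,\eps^2t)+\eps^{-2})$.
\item Let $Y_t$ be the median of the results. If $Y_t\ge2t$, output $Y_t$ and stop.
\end{enumerate}
If $T\le8t$, the error in~\eqref{eq:both} is at most $\eps t$. There are $\Oh(\log n)$ guesses. So by Lemma~\ref{lem:median}, with probability at least $1-1/(2n^2)$, we have $\size{Y_t-T}\le\eps t$ for every guess $t\ge T/8$ at which $Y_t$ is computed. Assume that this holds.

The first guess is at least $T$. If the search continues past a guess $t\ge T/8$, then $T<2.5t$, so the next guess is also at least $T/8$. Hence all the guesses are at least $T/8$. If the search stops in line 3, then $T\ge2t-\eps t\ge t$, and the error is at most $\eps T$. Each guess costs $\tOh(F(m,\eps^2T)+\eps^{-2})$ queries. If the search stops in line 1, then $\eps^2T=\Oh(N^{k-3})$, so $F(m,\eps^2T)=\Omega(m)$ pays for learning $G$. In all cases the cost is $\tOh(\Lambda(m,T,\eps))$.

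With \bis or \ee access, first use Proposition~\ref{pro:edges} and Lemma~\ref{lem:median} to find a number between $\size E$ and $3\size E$, with probability at least $1-1/(2n^2)$. If it is $0$, output $0$. Otherwise run the algorithm above with this number as $m$, simulating its \is queries.

Finally, if the algorithm ever reaches $n^2$ queries, let it stop and query all the vertex pairs. The failure event then adds only $\Oh(1)$ to the expected number of queries. \qed

\begin{rem}\label{rem:is}
With \is queries alone, $\size E$ can be estimated within a constant factor at cost $\tOh(\sqrt{\size E})$~\cite{BHRRS20,CLW20}. This is within the budget when $\eps^2T\le\size E^{(k-1)/2}$, so in that range the \is algorithm needs no bound $m$ either.
\end{rem}

\subsection{Counting cliques in two passes over a stream}\label{ssec:stream}

Here the edges of $G$ arrive one at a time, each once per pass, in an arbitrary order. As is customary, the algorithm is given $m\geq\size E$ and a number $t\geq 1$ with $t\le T$.

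\begin{theo}[{\bf Space complexity of clique counting}]\label{theo:stream}
Fix $k\ge3$ and let $0<\eps\le1/4$. A two-pass algorithm finds a $(1\pm\eps)$-approximation of $T$, with probability at least $2/3$, in $\tOh(F(m,\eps^2t))$ bits of space. For $n,m,t$ as in Theorem~\ref{theo:lb}, every $h$-pass algorithm for this task needs $\Omega(F(m,t)/h)$ bits.
\end{theo}

\begin{proof}
Let $N$ and $C$ be as in Section~\ref{ssec:final}. If $\eps^2t/(9C^2)<N^{k-3}$, store the graph. Otherwise round this number down to an admissible $\tau$, and run the corresponding estimator once. Since $t\le T$, the error bound in~\eqref{eq:both} is at most $\eps T$. \alghigh only discards the edges that are not inside $W$, so it remains to implement \alglow.

In the first pass, store the edges that touch a sample of Step 1 or Step 2. Their expected number is $\tOh(N^2/q)$. From them, any level $\ell(v)$ and any value $\hT_x(e)$ can be recomputed when it is needed. In the second pass, store the edges that lie inside a bin. By the analysis of Step 3, their expected number is again $\tOh(N^2/q)$. Also add $\sum_x\hT_x(e)$ to a counter for each arriving edge $e$. This gives $D$ exactly, so Step 4 and its cost $T/\tau$ disappear, and we output $Y_0$. Abort if the memory exceeds a large constant times its expected bound.

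The random choices fall into $\Oh(\log n)$ independent groups: one for $W$, one for each average in Step 1, one for $U_1,\dots,U_r$, and one for the bins of each $x$. Every mean and variance in the analysis is a linear combination of expectations of products that involve at most $2k$ choices from each group. So $2k$-wise independence within a group suffices. All the probabilities are powers of two, and each group can therefore be generated from $\Oh(\log n)$ stored bits.

For the lower bound, take the family of Lemma~\ref{lem:families}(i) with $\tau=t$. It has $L\ge2$, because $N\ge70$ and $t\le N^k/66$. Fix $x_1=y_1=1$. Then $T=w\ge t$ if the rest of $x$ and $y$ are disjoint, and $T\ge2w$ otherwise. A $(1\pm1/4)$-approximation tells these cases apart. Alice and Bob can run an $h$-pass algorithm on her edges followed by his, by exchanging its memory at most $2h$ times. The bound follows from~\cite{KS92,Raz92}.
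\end{proof}

\section{Conclusion}

For every fixed $k\ge3$, we have determined the number of \is, \bis or \ee queries needed to estimate the number of $k$-cliques, as a function of $m$, $T$ and $\eps$ and up to powers of $\log n$. Some questions remain. In streams, our bounds match for constant $\eps$, and the optimal dependence on $\eps$ is open. We have not determined the cost for \is algorithms that are given no bound on $\size E$, outside the range of Remark~\ref{rem:is}. It would also be interesting to treat patterns other than cliques. For streams, the four-cycle was settled only recently~\cite{LNP26}.

\appendix

\section{Missing proof from Section~\ref{sec:ub}}\label{app:missing}

\begin{proof}[Proof of Observation~\ref{obs:count}]
(i) Let $A$ be the adjacency matrix of $G$. There are $\operatorname{tr}A^2\le2N^2$ ordered edges, and $\operatorname{tr}A^3\le(\operatorname{tr}A^2)^{3/2}$ ordered triangles. An ordered $j$-clique with $j\ge2$ splits into ordered edges and at most one ordered triangle. So the number of $j$-cliques is at most $(2N^2)^{j/2}/j!\le N^j$. A $k$-clique containing $S$ is determined by a clique of size $k-\size S$, which gives the bound on $T(S)$.

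(ii) The sum counts the triples $(S,v,v')$ in which $S$ is a $(k-1)$-clique and $v,v'\in\Gamma(S)$. Let $a$ be the first vertex of $S$. The triple is determined by the ordered edge $(a,v)$, the $(k-1)$-clique $(S\setminus\{a\})\cup\{v'\}$, and the position of $v'$ in that clique. By (i), there are at most $2N^2\cdot N^{k-1}\cdot(k-1)$ possibilities.
\end{proof}

\section{Some probability results}\label{app:prob}

\begin{lem}[{\bf Variance of vertex sampling}]\label{lem:sample}
Let $\cF$ be a family of $j$-element subsets of $V$, and let $\cF(S)$ be the number of its members that contain $S$. Let $U$ be a $p$-sample and $Z=p^{-j}\size{\{X\in\cF:X\subseteq U\}}$. Then $\E[Z]=\size\cF$ and $\Var[Z]\le\sum_{S\ne\emptyset}p^{-\size S}\cF(S)^2$.
\end{lem}

\begin{proof}
Each member contributes a term of mean $1$. The terms of $X$ and $X'$ have covariance $p^{-\size{X\cap X'}}-1$, which is zero if the two sets are disjoint. At most $\cF(S)^2$ ordered pairs have intersection $S$.
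\end{proof}

The last two lemmas are textbook consequences of the Chernoff bound and of Pinsker's inequality, respectively.

\begin{lem}[{\bf Median amplification}]\label{lem:median}
If a random variable lies in an interval $I$ with probability at least $2/3$, then the median of $\Oh(\log(1/\delta))$ independent copies lies in $I$ with probability at least $1-\delta$.
\end{lem}

\begin{lem}[{\bf Distinguishing from samples}]\label{lem:pinsker}
If two distributions have Kullback--Leibler divergence at most $\kappa$, then every test that sees at most $s$ independent samples accepts them with probabilities that differ by at most $\sqrt{s\kappa/2}$. The divergence of $\mathrm{Bernoulli}(\mu_1)$ from $\mathrm{Bernoulli}(\mu_0)$ is at most $(\mu_1-\mu_0)^2/(\mu_0(1-\mu_0))$.
\end{lem}

\end{document}
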